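\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{exm}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\def\P{\mathbb{P}}
\def\C{\mathbb{C}}
\def\N{\mathbb{N}}
\def\ba{\mathbf a}
\def\bb{\mathbf b}
\def\bc{\mathbf c}
\def\be{\mathbf e}
\def\bff{\mathbf f}
\def\one{\mathbf 1}
\def\cS{\mathcal S}
\def\cR{\mathcal R}
\def\cZ{\mathcal Z}
\newcommand{\spn}[1]{\langle #1\rangle}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\adj}{adj}

\title{Singularities of third secant varieties of Segre-Veronese varieties}
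\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the singular locus of the variety of partially symmetric tensors of border rank at most three, for any number of factors, any dimensions and any degrees. Apart from the tensors of border rank at most two, all singular points come from conics and rational quartics on the Segre-Veronese variety. A numerical rule, which has a single exception, tells which of these curves contribute. The proof does not require knowledge of the ideal of the secant variety.
\end{abstract}
\maketitle

\section{Introduction}

Tensors of rank one with a prescribed partial symmetry form a \emph{Segre-Veronese variety} $X$. Its $r$-th \emph{secant variety} $\sigma_r(X)$ consists of the tensors of border rank at most $r$. In statistics it is the Zariski closure of a mixture model with $r$ hidden classes. For matrices, a proper secant variety $\sigma_r(X)$ is singular exactly along $\sigma_{r-1}(X)$. For tensors of higher order there are further singular points, and locating them is a basic problem in the geometry of tensors.

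For $r=2$ the problem is solved. Kanev \cite{Kan} treated the Veronese variety, Micha\l ek, Oeding and Zwiernik \cite{MOZ} the Segre product, and Khadam, Micha\l ek and Zwiernik \cite{KMZ} all Segre-Veronese varieties. The last two papers use cumulant coordinates to cover $\sigma_2(X)$ by toric charts.

For $r=3$ the answer was known only in special cases. Han \cite{Han} found it for the Veronese variety; see also \cite{FH} for higher secants of the Veronese. Choi, Lacini, Park and Sheridan \cite{CLPS} described the singular locus for $(2r-1)$-very ample embeddings, which for $r=3$ means that all degrees are at least five. For Segre products, Buczy\'nski and Landsberg \cite{BL} gave normal forms of tensors of border rank three, and Qi \cite{Qi} gave set-theoretic equations. For three factors it is proved in \cite{BL} that the singular locus has codimension at least two, and in that case the locus can be worked out from the normal forms and the equations. Jagie\l\l a and Jelisiejew \cite{JJ} recently resolved the singularities of the first four secant varieties of Segre products in the identifiable cases. They note that for Segre products the singular locus itself is fully known only for $r=2$, and for $r=3$ with three factors.

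In this article we settle the case $r=3$. Theorem~\ref{main} describes the singular locus of $\sigma_3(X)$ for every Segre-Veronese variety $X$. Outside a few explicit families of formats it says that the singular locus is the closure of the union of
\begin{itemize}
\item the secant variety $\sigma_2(X)$,
\item the joins of $X$ with the planes spanned by conics on $X$, and
\item the linear spans of rational normal quartics on $X$.
\end{itemize}
In the remaining formats some of these loci have to be left out, and the theorem says which. As consequences, we count the components of the singular locus for Segre products with at least five factors (Corollary~\ref{cor:segre}). We also show that in most formats the uniqueness condition of Lovitz and Petrov \cite{LoP} is necessary and sufficient for a sum of three rank one tensors to be a smooth point (Corollary~\ref{cor:LP}). We do not determine the singular locus for $r\geq 4$; see Question~\ref{q}.

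For Segre products, the special triples of points behind our result appear in the work of Ballico, Bernardi and Santarsiero. They classified the non-identifiable tensors of rank three \cite{BBS1,San} and the triples with dependent tangent spaces \cite{BBS2}. Those results concern actual decompositions and do not decide smoothness. A tensor of border rank three may have larger rank, and it need not even lie in the span of a subscheme of length three. Conversely, a tensor with infinitely many decompositions may be a smooth point.

To prove smoothness at a tensor $T$ we reconstruct a finite scheme from every nearby point of $\sigma_3(X)$ by regular functions. This is a version in families of the catalecticant method \cite{IK}. A combinatorial lemma provides a suitable flattening, and where flattenings do not suffice we use a covariant of pencils of $3\times 3$ matrices. To prove singularity we use the purity of exceptional loci.

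This article is organized as follows. Section~\ref{sec:schemes} contains a smoothness criterion valid for all $r$; see Proposition~\ref{prop:criterion}. In Section~\ref{sec:third} we apply it to tensors of border rank three and bound the singular locus from above; see Proposition~\ref{prop:upper}. In Section~\ref{sec:locus} we state and prove the complete classification.

\section{Finite schemes, flattenings and smooth points}\label{sec:schemes}

\subsection{Segre-Veronese varieties and their finite subschemes}

We work over $\C$. Fix vectors $\ba=(a_1,\dots,a_k)$ and $\bb=(b_1,\dots,b_k)$ of positive integers, and put $d=\sum a_i$ and $n=\sum b_i$. Let $V_i$ be a vector space of dimension $b_i+1$. For $\be\in\N^k$ write $V^{\be}=\bigotimes_i S^{e_i}V_i$, so that $(V^\be)^*$ is the space of forms of multidegree $\be$. Let $X_\be\subset\P(V^\be)$ be the image of $\prod_i\P(V_i)$ under the map $\pi_\be$ given by these forms. Our Segre-Veronese variety is
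\[
X=X_\ba=v_{a_1}(\P^{b_1})\times\dots\times v_{a_k}(\P^{b_k})\subset\P(V),\qquad V=V^\ba .
\]
We regard the secant varieties $\sigma_r=\sigma_r(X)$ and all linear spans as affine cones.

It is convenient to say that $X$ has $d$ \emph{slots}, of which $a_i$ belong to the $i$-th factor. Dividing the slots into two groups gives a decomposition $\ba=\be+\bff$. A tensor $T\in V$ is a linear functional on forms of multidegree $\ba$, so it defines the \emph{flattening} $T_\be\colon (V^\bff)^*\to V^\be$. On $\sigma_r$ every flattening has rank at most $r$.

A \emph{subproduct of type} $\bc\in\N^k$ is a subvariety $X'=\prod_i v_{a_i}(L_i)\subset X$, where $L_i\subset\P(V_i)$ is a linear subspace of dimension $c_i$. We use the following standard facts.
\begin{itemize}
\item[(F1)] If $\sigma_r\neq V$, then $\sigma_{r-1}\subset\Sing\sigma_r$. Indeed, at a point of $\sigma_{r-1}$ every rank one tensor is tangent to $\sigma_r$.
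\item[(F2)] For a subproduct $X'$ we have $\sigma_r(X)\cap\spn{X'}=\sigma_r(X')$, as one sees by projecting each factor onto $L_i$.
\item[(F3)] If $X'$ has type $\bc\in\{0,1\}^k$ and $\sum a_ic_i\leq 3$, then $\sigma_2(X')=\spn{X'}$.
\item[(F4)] The Hilbert scheme of at most three points on a smooth irreducible variety is smooth and irreducible.
\end{itemize}

Let $Z=\Spec R\subset X$ be a finite subscheme and let $|Z|$ denote its length. For each $i$ choose $x_i\in V_i^*$ that vanishes nowhere on $Z$, and dehomogenize by setting $x_i=1$. Let $W_i\subset R$ be the image of $V_i^*$. It contains $1$. The image of $(V^\be)^*$ in $R$ is the product of subspaces $W^\be=\prod_iW_i^{e_i}$. We define the \emph{type} and the \emph{weights} of $Z$ by
\[
c_i(Z)=\dim W_i-1,\qquad w_\be(Z)=\sum_i e_i\,c_i(Z),\qquad w(Z)=w_\ba(Z).
\]
Thus $\bc(Z)$ is the type of the smallest subproduct containing $Z$. A slot of the $i$-th factor is \emph{constant} on $Z$ if $c_i(Z)=0$.

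The span $\spn Z$ consists of the tensors induced by functionals $\varphi\in R^*$. If $T\in\spn Z$ is not in the span of a proper subscheme, then $\varphi$ is \emph{nondegenerate}, that is, the pairing $(u,v)\mapsto\varphi(uv)$ on $R$ is perfect. The flattening $T_\be$ is induced by the restriction of this pairing to $W^\be\times W^\bff$. Hence for nondegenerate $\varphi$
\begin{equation}\label{eq:rank}
\operatorname{rank}T_\be=|Z|\quad\Longleftrightarrow\quad W^\be=W^\bff=R .
\end{equation}

\subsection{A smoothness criterion}

\begin{lem}\label{lem:retract}
Let $p\colon S\to U$ be a morphism of varieties with a section $s$. If $S$ is smooth, then so is $U$.
\end{lem}
\begin{proof}
We check formal smoothness. To extend a map to $U$ over an infinitesimal thickening of an affine scheme, compose it with $s$, extend the result in $S$, and compose with $p$.
\end{proof}

\begin{lem}\label{lem:flat}
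Let $Y\subset\P(B)$ be a projective variety, let $U$ be an irreducible variety and let $P\colon U\to\Gr(r,B)$ be a morphism. Suppose that the scheme $P(u)\cap Y$ contains $r$ distinct points for general $u$, and has length $r$ for $u=u_0$. Then near $u_0$ these schemes form a flat family of length $r$.
\end{lem}
\begin{proof}
The family is proper over $U$, so near $u_0$ it is finite. The length of the fibers is upper semicontinuous. It is at most $r$ near $u_0$ and at least $r$ on a dense set, so it is constant near $u_0$. As $U$ is reduced, the family is flat there.
\end{proof}

Let $H_r$ be the closure of the set of reduced subschemes in the Hilbert scheme of $r$ points on $X$. Over the open subset of $H_r$ where $W^\ba=R$, the pairs $(Z,T)$ with $T\in\spn Z$ form a vector bundle $\cS_r$. It comes with a dominant map $p\colon\cS_r\to\sigma_r$.

\begin{prop}\label{prop:criterion}
Let $Z\in H_r$ and let $T\in\spn Z$ be induced by a nondegenerate functional $\varphi$. Suppose that for some decomposition $\ba=\be+\bff$ we have
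\[
W^\be=W^\bff=R\qquad\text{and}\qquad \spn{\pi_\be Z}\cap X_\be=\pi_\be Z\quad\text{as schemes.}
\]
Then $p$ is an isomorphism over a neighbourhood of $T$. In particular, if $r\leq 3$, then $T$ is a smooth point of $\sigma_r$.
\end{prop}
\begin{proof}
Let $U\subset\sigma_r$ be a neighbourhood of $T$, which we shrink when needed. By \eqref{eq:rank}, the flattening $T'_\be$ has rank exactly $r$ for all $T'\in U$. Its image $P(T')$ therefore depends regularly on $T'$. At $T$ it is $\spn{\pi_\be Z}$, and $\pi_\be Z\cong Z$. For a general $T'=\sum_j\lambda_jp_j$ it is spanned by the points $\pi_\be p_j$. By Lemma~\ref{lem:flat}, the schemes $P(T')\cap X_\be$ form a flat family $\cZ=\Spec\cR$ of length $r$ over $U$.

We now lift $\cZ$ from $X_\be$ to $X$. Near $T$ the forms $x_i$ with $e_i>0$ do not vanish on $\cZ$, and the fibers of $\cZ$ span $P(T')$. So $P=\cR^*$, and $T'_\be$ is a map $(V^\bff)^*\to\cR^*$. Put $x^\bff=\prod x_i^{f_i}$ and $\varphi'=T'_\be(x^\bff)$. At $T$ this is $\varphi$, so near $T$ the section $\varphi'$ freely generates the $\cR$-module $\cR^*$. For $\ell\in V_i^*$ define $u(\ell)\in\cR$ by
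\[
T'_\be(\ell\,x^\bff/x_i)=u(\ell)\,\varphi'\quad\text{if }f_i>0,\qquad u(\ell)=\ell/x_i\quad\text{if }f_i=0.
\]
These functions give a morphism $\cZ\to U\times X$ over $U$. At $T$ it is the embedding of $Z$, so it is a closed embedding near $T$.

For a general $T'=\sum_j\lambda_jp_j$, with the points normalized by $x_i=1$, the function $u(\ell)$ takes the value $\ell(p_j)$ at $\pi_\be p_j$. So the embedded scheme is $\{p_1,\dots,p_r\}$. By density, we have obtained a section $s\colon U\to\cS_r$ of $p$. The map $s\circ p$ is the identity at a general point of the irreducible variety $p^{-1}(U)$, and hence everywhere. The last claim follows from (F4).
\end{proof}

\subsection{Schemes of small length}

For short schemes the hypotheses of Proposition~\ref{prop:criterion} can be checked using weights. For reduced schemes of any length, the inequality in the next lemma is a consequence of the splitting theorem of \cite{LoP}.

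\begin{lem}\label{lem:circuit}
Let $\Gamma=\Spec R$ have length at most four. Suppose that $W^\be\neq R$ and that no proper subscheme of $\Gamma$ has this property. Then $w_\be(\Gamma)\leq|\Gamma|-2$.
\end{lem}
\begin{proof}
By minimality, $W^\be=\ker\varphi$ for a nondegenerate $\varphi\in R^*$. Form the product $W^\be$ one slot at a time. Suppose that multiplication by $W_i$ does not enlarge some partial product. Then $W_iW^\be=W^\be$, so $W_i\varphi\subset\C\varphi$ and $W_i=\C$. Thus every nonconstant slot increases the dimension, and the final dimension is $|\Gamma|-1\leq 3$.

If all slots of $\be$ have $c_i\leq 1$, the claim follows. Otherwise start the product with a slot for which $c_i=2$. Then $|\Gamma|=4$ and all other slots of $\be$ are constant.
\end{proof}

\begin{lem}\label{lem:weights}
Let $Z=\Spec R\subset X$ have length three.
\begin{enumerate}
\item If $w_\be(Z)\geq 2$ and $w_\be(Z')\geq 1$ for all $Z'\subset Z$ of length two, then $W^\be=R$.
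\item If $w_\be(Z)\geq 3$ and $w_\be(Z')\geq 2$ for all $Z'\subset Z$ of length two, then moreover $\spn{\pi_\be Z}\cap X_\be=\pi_\be Z$.
\end{enumerate}
\end{lem}
\begin{proof}
Part (1) is immediate from Lemma~\ref{lem:circuit}. For (2), identify $Z$ with its image in $X_\be$. If the intersection is larger than $Z$, it contains a scheme $Z^+\supset Z$ of length four. This scheme is linearly dependent. Choose a minimal dependent subscheme $\Gamma\subset Z^+$. It has length at least three, and by (1) it is not contained in $Z$. So $\Gamma\cap Z$ has length $|\Gamma|-1\geq 2$. Lemma~\ref{lem:circuit}, applied on $X_\be$, gives
\[
w_\be(\Gamma\cap Z)\leq w_\be(\Gamma)\leq|\Gamma\cap Z|-1,
\]
contrary to the assumption.
\end{proof}

\section{The Segre-Veronese variety and its third secant}\label{sec:third}

For $d\leq 2$ we are dealing with vectors or matrices, so from now on we assume that $d\geq 3$. We first define the candidates for the singular locus.

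\begin{df}\label{df:adm}
A vector $\bc\in\N^k$ with $c_i\leq b_i$ for all $i$ is \emph{admissible} if it is of one of the following kinds:
\begin{itemize}
\item[(A)] $\bc\in\{0,1\}^k$ and $\sum a_ic_i=2$;
\item[(B)] $\bc\in\{0,1\}^k$ and $\sum a_ic_i=4$;
\item[(C)] $c_j=2$ and $a_j=1$ for one index $j$, all other $c_i$ are $0$ or $1$, and $\sum a_ic_i=4$.
\end{itemize}
A triple of points of $X$ is \emph{$\bc$-special} if a subproduct of type $\bc$ contains two of the points, for kind (A), or all three points, for kinds (B) and (C). We let $\Sigma_\bc\subset\sigma_3$ be the closure of the union of the spans of $\bc$-special triples.
\end{df}

Each $\Sigma_\bc$ is irreducible. For kinds (B) and (C) it is the union of the varieties $\sigma_3(X')$ over all subproducts $X'$ of type $\bc$.

\begin{exm}
For a Segre product, a general element of $\Sigma_\bc$ has the form
\[
\text{(A) }\ M\otimes y+p,\qquad\text{(B) }\ M'\otimes y,\qquad\text{(C) }\ M''\otimes y .
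\]
Here $p\in X$, and $y$ is a rank one tensor in the factors with $c_i=0$. Further, $M$ is a matrix of rank two, $M'$ is a $2\times2\times2\times2$ tensor of rank three, and $M''$ is a $3\times2\times2$ tensor.
\end{exm}

We rely on the following result of Buczy\'nski and Landsberg \cite[Theorem~1.11]{BL}. It holds for all generalized cominuscule varieties, a class which includes Segre-Veronese varieties. The elements of $\sigma_3$ are exactly the following tensors:
\begin{itemize}
\item[(i)] sums of three points of $X$;
\item[(ii)] sums of a tangent vector and a point;
\item[(iii)] sums $\xi+II(\eta^2)$, where $\xi,\eta$ are tangent vectors at one point and $II$ is the second fundamental form;
\item[(iv)] sums of tangent vectors at two points of a line contained in $X$.
\end{itemize}
Here tangent vectors are taken to the affine cone. We use this result in the following form. Recall that a finite scheme is \emph{curvilinear} if it is isomorphic to a subscheme of the affine line.

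\begin{lem}\label{lem:forms}
Every $T\in\sigma_3\setminus\sigma_2$ has one of the following forms.
\begin{itemize}
\item[(N1)] $T\in\spn Z$ for a curvilinear $Z\subset X$ of length three, and $T$ is induced by a nondegenerate functional.
\item[(N2)] $X=\P(A)\times Y$, where $\P(A)$ is a factor of degree one, and
\[
T=\alpha_0\otimes y+\alpha_1\otimes y_1+\alpha_2\otimes y_2 .
\]
Here $\alpha_1,\alpha_2\in A$ are independent, and $y,y_1,y_2$ span a non-curvilinear subscheme $D\subset Y$ of length three supported at $y$. Every $D'\subset D$ of length two has weight $w(D')\geq2$ on $Y$.
\end{itemize}
\end{lem}
\begin{proof}
Cases (i)--(iii) give (N1); in case (iii) take the $2$-jet of the curve $t\eta+t^2\xi$ in an affine chart. The functional is nondegenerate because spans of shorter schemes lie in $\sigma_2$.

A line on $X$ lies in a factor of degree one. So in case (iv) the tensor $T$ has the displayed form, with $y_1,y_2$ tangent to $Y$ at $y$. If $y,y_1,y_2$ were dependent, then $T$ would be a tangent vector to $X$ and would lie in $\sigma_2$. Hence they span a scheme $D$ as claimed. If $w(D')=1$ for some $D'$, then $D'$ spans a line contained in $Y$. After a change of basis $y_2$ is a point of this line, so $T$ falls under (ii) and has the form (N1).
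\end{proof}

We treat the two forms in turn.

\begin{prop}\label{prop:curv}
Let $Z\subset X$ be curvilinear of length three, and suppose that
\begin{equation}\label{eq:LP}
w(Z)\geq5\qquad\text{and}\qquad w(Z')\geq3\quad\text{for all }Z'\subset Z\text{ of length two.}
\end{equation}
If $T\in\spn Z$ is induced by a nondegenerate functional, then $p\colon\cS_3\to\sigma_3$ is an isomorphism over a neighbourhood of $T$. In particular, $T$ is a smooth point of $\sigma_3$.
\end{prop}
\begin{proof}
By Proposition~\ref{prop:criterion} and Lemma~\ref{lem:weights}, it suffices to find $\ba=\be+\bff$ with
\[
w_\bff(Z)=2,\qquad w_\bff(Z')\geq1,\qquad w_\be(Z')\geq2
\]
for all $Z'$ of length two. If $c_i(Z)=2$ for some $i$, let $\bff$ consist of one slot of the $i$-th factor. Then $w_\bff(Z')=1$ for all $Z'$ and we are done.

Otherwise there are $N=w(Z)\geq5$ nonconstant slots, and we consider only those. Two distinct subschemes of length two meet, and their union is $Z$. So each of our slots is constant on at most one $Z'$. Call $Z'$ \emph{tight} if $w(Z')=3$, which means that $N-3$ of the slots are constant on it. Since $3(N-3)>N$, there are at most two tight subschemes.

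We can therefore choose two slots such that no $Z'$ makes both constant, and each tight $Z'$ makes one of them constant. Let $\bff$ consist of these two slots. Then $w_\bff(Z')=1$ if $Z'$ is tight. For the other $Z'$ we have $1\leq w_\bff(Z')\leq2$ and $w(Z')\geq4$. In both cases $w_\be(Z')\geq2$.
\end{proof}

In the form (N2), each slot of $Y$ gives a linear map on the two-dimensional tangent space of $D$. The weight $w(D)$ is the sum of the ranks of these maps. The condition $w(D')\geq2$ says that every nonzero tangent vector has nonzero image in at least two slots. It follows that $w(D)\geq3$. If equality holds, there are three nonzero maps, of rank one and with distinct kernels.

\begin{prop}\label{prop:fat}
Let $T$ have the form {\rm(N2)}. If $\alpha_0,\alpha_1,\alpha_2$ are independent, or if $w(D)\geq4$, then $T$ is a smooth point of $\sigma_3$.
\end{prop}
\begin{proof}
Let $B=\spn Y$. We will construct a morphism $P\colon U\to\Gr(3,B)$ on a neighbourhood $U\subset\sigma_3$ of $T$, such that $P(T)=\spn D$ and $P(T')=\spn{q_1,q_2,q_3}$ for a general $T'=\sum_j\alpha_j'\otimes q_j$ with $q_j\in Y$.

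Let us check that this is enough. By Lemma~\ref{lem:weights} we have $\spn D\cap Y=D$. By Lemma~\ref{lem:flat}, the schemes $Z(T')=P(T')\cap Y$ form a flat family near $T$, and they span $P(T')$. The inclusion $T'\in A\otimes P(T')$ holds for general $T'$, so it holds on $U$. Now consider the pairs $(Z,T')$ where $Z\subset Y$ is a linearly independent scheme of length three and $T'\in A\otimes\spn Z$. By (F4) they form a smooth variety mapping to $\sigma_3$. The map $T'\mapsto(Z(T'),T')$ is a local section, so Lemma~\ref{lem:retract} applies.

If $\alpha_0,\alpha_1,\alpha_2$ are independent, take $P(T')=T'(A^*)$. Otherwise we add multiples of $y$ to $y_1$ and $y_2$ to arrange that $\alpha_0=0$. We then use the assumption $w(D)\geq4$.

\medskip
Step 1: We divide the slots of $Y$ into two groups, each jointly injective on the tangent space of $D$. If some slot has rank two, it forms one group. The other slots are then jointly injective because $w(D')\geq2$. If not, there are $N\geq4$ slots of rank one, and at most $N-2$ of them have the same kernel. So they contain two disjoint pairs with distinct kernels in each pair, and we put these pairs in different groups.

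This gives an inclusion $B\subset B'\otimes B''$, under which points of $Y$ are matrices of rank one, and
\[
y=\beta_0\otimes\gamma_0,\qquad y_j=\beta_j\otimes\gamma_0+\beta_0\otimes\gamma_j\quad(j=1,2).
\]
Here $\beta_0,\beta_1,\beta_2$ are independent, and so are $\gamma_0,\gamma_1,\gamma_2$.

\medskip
Step 2: We recover $y$ from $y_1$ and $y_2$. The flattenings of $T$ with values in $B'$ and in $B''$ have rank three. Near $T$ their images form vector bundles of rank three. Choose frames of these bundles extending $(\beta_j)$ and $(\gamma_j)$. Contract $T'$ with two fixed linear forms on $A$ dual to $\alpha_1,\alpha_2$. We obtain $3\times3$ matrices $M_1,M_2$ depending regularly on $T'$. Let $N_{12}$ be the coefficient of $st$ in the adjugate $\adj(sM_1+tM_2)$, and put $M_3=\adj N_{12}$. At $T$ we have
\[
sM_1+tM_2=\begin{pmatrix}0&s&t\\s&0&0\\t&0&0\end{pmatrix},\qquad
N_{12}=\begin{pmatrix}0&0&0\\0&0&1\\0&1&0\end{pmatrix},\qquad
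M_3=\begin{pmatrix}-1&0&0\\0&0&0\\0&0&0\end{pmatrix}.
\]
So $P(T')=\spn{M_1,M_2,M_3}\subset B'\otimes B''$ has dimension three near $T$, and $P(T)=\spn D$.

For a general $T'$ there are invertible matrices $g,h$ such that $\spn{q_1,q_2,q_3}$ consists of the matrices $g\Delta h$ with $\Delta$ diagonal. Then $N_{12}=\adj(h)\Delta'\adj(g)$ with $\Delta'$ diagonal, and $M_3=\det(gh)\,g\adj(\Delta')h$. Thus $P(T')=\spn{q_1,q_2,q_3}$. By density, $P(T')\subset B$ for all $T'\in U$.
\end{proof}

\begin{prop}\label{prop:upper}
Let $T\in\Sing\sigma_3\setminus\sigma_2$. Then $T\in\Sigma_\bc$ for an admissible $\bc$. More precisely, $\bc$ can be chosen so that either it is of kind {\rm(B)} or {\rm(C)}, or $T$ has the form {\rm(N1)} and $\bc=\bc(Z')$ for a subscheme $Z'\subset Z$ of length two.
\end{prop}
\begin{proof}
Suppose that $T$ has the form (N2). By Proposition~\ref{prop:fat}, we have $\alpha_0\in\spn{\alpha_1,\alpha_2}$ and $w(D)=3$. So $T$ lies in the span of a subproduct of kind (B), and we apply (F2).

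Now let $T$ have the form (N1). By Proposition~\ref{prop:curv}, condition \eqref{eq:LP} fails. Assume first that $w(Z')\leq2$ for some $Z'$. Write $Z=\Spec\C[t]/(g\cdot(t-t_0))$, where $g$ defines $Z'$, and extend the embedding of $Z$ to a map from the affine line to $X$. Moving $t_0$, we see that $T$ lies in the join of $\spn{Z'}$ and $X$. If $w(Z')=1$, then $Z'$ spans a line on $X$ and $T\in\sigma_2$, which is excluded. So $\bc=\bc(Z')$ is of kind (A) and $T\in\Sigma_\bc$.

It remains to consider the case where $w(Z')\geq3$ for all $Z'$ and $w(Z)\leq4$. Then at least three slots are nonconstant on $Z$. By (F3) we cannot have $w(Z)=3$. Hence $\bc=\bc(Z)$ is of kind (B) or (C), and $T\in\Sigma_\bc$ by (F2).
\end{proof}

\section{Singular locus of the third secant variety}\label{sec:locus}

We now decide which of the varieties $\Sigma_\bc$ consist of singular points. The $\bc$-special unordered triples form an irreducible family. Its codimension among all triples is
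\[
\delta(\bc)=\sum_{c_i=0}b_i\quad\text{for kind (A)},\qquad
\delta(\bc)=\sum_{c_i=0}2b_i+\sum_{c_i=1}(b_i-1)\quad\text{for kinds (B), (C)}.
\]

\begin{rem}\label{rem:small}
Let $Y$ stand for a Segre-Veronese variety with two slots, that is, $\P^p\times\P^q$ or $v_2(\P^p)$. The inequality $\delta(\bc)\leq1$ holds exactly in the following cases.
\begin{itemize}
\item[(E1)] $X=v_a(\P^1)\times Y$, and $\bc$ is the vector of kind (A) supported on $Y$. Here $\delta(\bc)=1$.
\item[(E2)] $d=4$, $n\leq k+1$ and $\bc=\one=(1,\dots,1)$.
\item[(E3)] $X=\P^m\times Y$ with $m\geq2$, where $Y$ is $\P^1\times\P^1$, $v_2(\P^1)$, $\P^1\times\P^2$ or $v_2(\P^2)$, and $\bc$ is the vector of kind (C) with entry $2$ at $\P^m$.
\end{itemize}
\end{rem}

\begin{df}
An index $i$ is \emph{critical} if $b_i=2$ and there is $\bc'$ of kind (B) or (C) with $c'_i=1$ and $\delta(\bc')=1$. An admissible $\bc$ is \emph{essential} if $\delta(\bc)\geq2$ and $c_i>0$ for every critical index $i$.
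\end{df}

A critical index corresponds to the factor $\P^2$ in (E2), or to the factor $\P^2$ of $Y$ in (E3). If $X$ does not appear in Remark~\ref{rem:small}, then every admissible vector is essential. We can now state the main result.

\begin{thm}\label{main}
Let $X$ be a Segre-Veronese variety with $d\geq3$, such that $\sigma_3(X)$ does not fill the ambient space. Then
\[
\Sing\sigma_3(X)\;=\;\sigma_2(X)\;\cup\bigcup_{\bc\ \mathrm{essential}}\Sigma_\bc ,
\]
unless $X=\P^1\times\P^1\times v_2(\P^1)$. In that case $\Sing\sigma_3(X)=\sigma_2(X)$.
\end{thm}

\begin{exm}
(1) For the Veronese variety $v_a(\P^b)$ with $a\geq3$, there is an admissible vector only when $a=4$. It has $\delta=b-1$. So there are singular points outside $\sigma_2$ exactly when $a=4$ and $b\geq3$. This is the theorem of Han \cite{Han}.

(2) For $X=(\P^1)^k$ with $k\geq5$, the singular locus is the union of the $\binom k2$ varieties of kind (A) and the $\binom k4$ varieties of kind (B).

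(3) Let $\ba=(1,1,2)$ and $\bb=(2,1,1)$. The admissible vectors are $(1,1,0)$, $(0,0,1)$, $(1,1,1)$ and $(2,0,1)$, with $\delta=1,3,1,2$ respectively. The first index is critical. Hence the singular locus is $\sigma_2\cup\Sigma_{(2,0,1)}$.
\end{exm}

The two inclusions in Theorem~\ref{main} are proved in Propositions~\ref{prop:sing} and~\ref{prop:smooth}. Throughout, $X$ satisfies the assumptions of the theorem.

We will need the dimension of $\sigma_3$. If $\delta(\bc)\geq1$ for all admissible $\bc$, then a general triple satisfies \eqref{eq:LP}. Indeed, its pairs have weight $d\geq 3$, and the triple has weight $3$ only if $\sigma_2=V$ and weight $4$ only if some $\delta(\bc)$ vanishes. So in this case $p$ is birational and $\dim\sigma_3=3(n+1)$. For products of lines with $d=4$ we use the known dimensions \cite{LaP}: the codimension of $\sigma_3$ is $0$ for $\ba=(4),(1,3)$, it is $1$ for $\ba=(2,2),(1,1,2)$, and it is $2$ for $\ba=(1,1,1,1)$.

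\begin{rem}\label{rem:swap}
Let $X$ be a product of lines with $d=4$. Suppose that $\ba=\be+\bff$, where $\be$ and $\bff$ have two slots each and disjoint supports. Then the two varieties $\Sigma_\bc$ given by these supports coincide. Indeed, take general $M\in V^\be$, $x\in X_\be$ and $y,y'\in X_\bff$, and choose $\lambda$ so that the $2\times 2$ matrix $M-\lambda x$ has rank one. Then
\begin{equation}\label{eq:swap}
M\otimes y+x\otimes y'=(M-\lambda x)\otimes y+x\otimes(y'+\lambda y).
\end{equation}
\end{rem}

\subsection{Singular points}

The next lemma shows where conics and quartics enter.

\begin{lem}\label{lem:curves}
Let $T$ be a general point in the span of a general $\bc$-special triple $Z$.
\begin{enumerate}
\item The decomposition of $T$ given by $Z$ moves in a family of positive dimension.
\item We have $T\notin\sigma_2$, unless $d=3$, $\bc$ is of kind {\rm(A)}, and $b_i=1$ whenever $c_i=1$.
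\end{enumerate}
\end{lem}
\begin{proof}
(1) Let $m=2$ for kind (A) and $m=3$ otherwise. There is a map $\P^1\to X$ of multidegree $\bc$ through the $m$ points that lie in the subproduct. Its image is a rational normal curve of degree $2m-2$. Choosing $m$ points on the cone over this curve involves $2m$ parameters, while their sum lies in a vector space of dimension $2m-1$.

(2) We give a flattening of rank three, using \eqref{eq:rank} and Lemma~\ref{lem:weights}(1). For kind (B), put two nonconstant slots on each side. For kind (C), separate the slot with $c_j=2$ from the others. For kind (A) and $d\geq4$, put on each side one of the two slots with $c_i=1$ and at least one further slot. For kind (A) and $d=3$, separate one slot with $c_i=1$ and $b_i\geq2$ from the others.
\end{proof}

We use van der Waerden's purity theorem in the following form \cite[Chapter~2, Section~4.4]{Sha}. Let $p\colon S\to S'$ be a birational morphism of varieties and let $s\in S$. If $S'$ is smooth at $p(s)$ and $p^{-1}$ is not regular at $p(s)$, then $p$ contracts a divisor passing through $s$.

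\begin{prop}\label{prop:sing}
If $\bc$ is essential and $X\neq\P^1\times\P^1\times v_2(\P^1)$, then $\Sigma_\bc\subset\Sing\sigma_3$.
\end{prop}
\begin{proof}
Case I. $\delta(\bc')\geq1$ for all admissible $\bc'$.

Let $S\subset\cS_3$ be the open set of pairs $(Z,T)$ with $Z$ reduced and $T\notin\sigma_2$. The map $p\colon S\to\sigma_3$ is birational. As in the proof of Proposition~\ref{prop:upper}, it is a local isomorphism at $(Z,T)$ unless $Z$ is $\bc'$-special for some admissible $\bc'$. So every divisor of $S$ contracted by $p$ is the locus of $\bc'$-special triples for some $\bc'$ with $\delta(\bc')=1$. By Remark~\ref{rem:small}, such a divisor is given by one of the following conditions:
\begin{itemize}
\item[(a)] $X=v_a(\P^1)\times Y$ as in (E1), and two points of $Z$ have the same image in $\P^1$;
\item[(b)] the image of $Z$ in a critical factor $\P^2$ is collinear.
\end{itemize}

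Take $(Z,T)$ as in Lemma~\ref{lem:curves}. The exception in part (2) of that lemma does not occur. Indeed, it would give $X=\P^m\times\P^1\times\P^1$ or $\P^m\times v_2(\P^1)$ with $m=\delta(\bc)\geq2$, and these varieties have a vector with $\delta=0$. Hence $(Z,T)\in S$.

We claim that $Z$ satisfies neither (a) nor (b). In the situation of (a), the only admissible vector vanishing at $\P^1$ has $\delta=1$. So $\bc$ does not vanish there, and the three images are distinct. In the situation of (b), let $i$ be the critical index, so that $c_i>0$. If $\bc$ is of kind (A), the third point is general and the images are not collinear. If $\bc$ is of kind (B) or (C), then $c_i=2$, because in (E2) and (E3) the only such vector with $i$-th entry $1$ has $\delta=1$. Again the images are not collinear.

Thus no contracted divisor passes through $(Z,T)$. By Lemma~\ref{lem:curves}(1), the inverse of $p$ is not regular at $T$. So $T$ is singular by the purity theorem, and such $T$ are dense in $\Sigma_\bc$.

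\medskip
Case II. $\delta(\bc')=0$ for some admissible $\bc'$.

For $\P^m\times v_2(\P^1)$ we have $\sigma_3=V$. For $v_2(\P^1)\times v_2(\P^1)$ there is no essential vector. For $\P^m\times\P^1\times\P^1$ the only essential vector is $(0,1,1)$; then $\Sigma_\bc\subset\sigma_2$ by (F3), and we apply (F1).

This leaves $X=(\P^1)^4$ and $\bc$ of kind (A). Let $T$ be the tensor \eqref{eq:swap}. The Zariski tangent space of $\sigma_3$ at $T$ contains the affine tangent space $\widehat T_qX$ for every summand $q$ of a decomposition of $T$ into three terms. By the left side of \eqref{eq:swap}, a general point of $X_\be\times\{y\}$ is such a summand. By the right side, so is a general point of $\{x\}\times X_\bff$. Hence the tangent space contains
\[
V^\be\otimes\widehat T_yX_\bff+\widehat T_xX_\be\otimes V^\bff .
\]
This space has dimension $12+12-9=15$, whereas $\dim\sigma_3=14$.
\end{proof}

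\subsection{Smooth points}

If every admissible vector is essential, Theorem~\ref{main} already follows from (F1) and Propositions~\ref{prop:upper} and~\ref{prop:sing}. For the varieties in Remark~\ref{rem:small} we have to prove smoothness at further points.

\begin{lem}\label{lem:four}
Let $X'$ be a product of lines with $d=4$ and let $T\in\sigma_3(X')\setminus\sigma_2(X')$. Write $\ba=\be+\bff$ with two slots on each side. Then $T_\be$ has rank three, unless $\be$ and $\bff$ have disjoint supports and $T$ lies in the variety $\Sigma_\bc$ of Remark~\ref{rem:swap}.
\end{lem}
\begin{proof}
Apply Lemma~\ref{lem:forms} to $X'$. In the form (N1), no slot is constant on $Z$, by (F3). So by \eqref{eq:rank} and Lemma~\ref{lem:weights}(1) the rank is three unless, say, $w_\be(Z')=0$ for some $Z'$ of length two. Then $w(Z')=w_\bff(Z')\leq2$. As in the proof of Proposition~\ref{prop:upper}, equality holds and $T\in\Sigma_{\bc(Z')}$. The support of $\bc(Z')$ equals that of $\bff$ and is disjoint from that of $\be$.

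In the form (N2), the three slots of $Y$ have rank one and distinct kernels on the tangent space of $D$. The flattening groups one of them, marked by $'$, with $A$; mark the other two by $''$. Then
\[
T=(\alpha_0\otimes y'+\alpha_1\otimes y_1'+\alpha_2\otimes y_2')\otimes y''+(\alpha_1\otimes y')\otimes y_1''+(\alpha_2\otimes y')\otimes y_2'' .
\]
The three vectors on each side are independent, so the rank is three.
\end{proof}

\begin{prop}\label{prop:smooth}
Every point of $\sigma_3$ outside the set described in Theorem~\ref{main} is smooth.
\end{prop}
\begin{proof}
Suppose that $T$ is a singular point outside this set, and take $\bc$ from Proposition~\ref{prop:upper}. Then either $\bc$ is not essential, or $X=\P^1\times\P^1\times v_2(\P^1)$. In both cases $X$ appears in Remark~\ref{rem:small}. We reach a contradiction by showing that $T$ is smooth.

\medskip
Case I. $d=3$.

As $\sigma_3\neq V$, we have $X=\P^1\times Y$ or $X=\P^m\times v_2(\P^2)$ with $m\geq2$.

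Let $X=\P^1\times Y$. A general pencil of $3\times3$ matrices, symmetric or not, can be diagonalized simultaneously. So $\sigma_3$ consists of the tensors whose flattenings with values in the spaces $V_i$ have rank at most three. It is thus the image of a vector bundle over $\prod_{b_i\geq3}\Gr(3,V_i)$. If the flattening of $T$ has rank three for every $i$ with $b_i\geq3$, then the images of the flattenings give a local section, and $T$ is smooth by Lemma~\ref{lem:retract}. Suppose that the rank is at most two for such an $i$. Since $T\notin\sigma_2$, facts (F2) and (F3) give $T\in\Sigma_{\bc'}$, where $\bc'$ is of kind (C) with positive entries and $c_i'=1$. Then $\delta(\bc')=b_i-1\geq2$, so $\bc'$ is essential. This was excluded.

Let $X=\P(A)\times v_2(\P(B))$ with $\dim A\geq 3$ and $\dim B=3$. The vector $(0,1)$ is essential, so $\bc=(2,1)$. Thus $T\in A\otimes S^2B'$, where $B'\subset B$ is a plane with equation $z$. By (F3), the flattening with values in $A$ has rank three. Therefore $T=\sum_{j=1}^3\alpha_j\otimes\ell_j^2$, with $\alpha_j$ independent and $\ell_j\in B'$ pairwise independent. Near $T$ the variety $\sigma_3$ is a locally trivial fibration over $\Gr(3,A)$, so we may assume that $\dim A=3$. Then $\sigma_3$ has codimension $18-15=3$.

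Following Strassen \cite{Str}, associate to $T'\in V$ the skew form on $A\otimes B^*$ given by
\[
(\alpha\otimes u,\ \alpha'\otimes u')\longmapsto\alpha\wedge\alpha'\wedge T'(uu')\in\textstyle\bigwedge^3A\cong\C .
\]
It has rank two on $X$, and so rank at most six on $\sigma_3$. At $T$ it is a sum of three forms of rank two, supported on the planes $\alpha_j^\perp\otimes\ell_j\subset A^*\otimes B'$. These planes are independent: in a relation $\sum u_j\otimes\ell_j=0$ the $u_j$ are nonzero multiples of a single vector, which lies in $\bigcap\alpha_j^\perp=0$. So at $T$ the form has rank six and kernel $A\otimes z$. The form of any tangent vector $T'$ to $\sigma_3$ at $T$ must vanish on this kernel, which gives $T'(z^2)=0$. These are three independent conditions, so $T$ is smooth.

\medskip
Case II. $d\geq5$, or $d=4$ and $T\notin\Sigma_\one$.

We first show that we are in the situation (E1). The exceptional variety has $\Sigma_\one=\sigma_3$, so it does not occur here and $\bc$ is not essential. Suppose that $c_i=0$ for a critical $i$. Then $d=4$, all other factors are lines, and $\bc=\bc(Z')$ is of kind (A). The image of $Z$ in the $i$-th factor lies on a line, so $T\in\Sigma_\one$, which is excluded. Hence $\delta(\bc)\leq1$.

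So $X=v_a(\P^1)\times Y$ with $a\geq2$, and $T$ has the form (N1). Moreover, $Z=\Spec R$ has a subscheme $Z'$ of length two which is constant in $\P^1$ and nonconstant in both slots of $Y$. Denote the vector spaces of these two slots by $V',V''$, and the images of their duals in $R$ by $W',W''$. Let $t$ be an affine coordinate on $\P^1$, with value $t_0$ on $Z'$.

If $t$ is constant on $Z$, then $T$ is the product of a power of a linear form and a matrix. The matrix has rank three, so $W'=W''=R$. Otherwise $t-t_0$ spans the ideal of $Z'$, so $W'+tW'=W''+tW''=R$. When $a=2$, at least one of $W',W''$ equals $R$, because $T\notin\Sigma_\one$. In all cases we can choose $\xi_1,\xi_2,\xi_3\in V'^*[t]$ and $\eta_1,\eta_2,\eta_3\in V''^*[t]$ that map to two bases of $R$, with all products $\xi_l\eta_m$ of degree less than $a$ in $t$. If $Y$ is a Veronese variety, we can take $\xi_l=\eta_l$.

We now use the realization formula of Ho and Kalman \cite{HK}. For $T'\in\sigma_3$, $u\in V'^*$ and $v\in V''^*$, define two matrices, a row vector and a column vector:
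\[
g=\big(T'(\xi_l\eta_m)\big),\quad h=\big(T'(t\xi_l\eta_m)\big),\quad\beta(u)=\big(T'(u\eta_m)\big),\quad\gamma(v)=\big(T'(\xi_lv)\big).
\]
At $T$ the matrix $g$ is invertible, since $\varphi$ is nondegenerate. We claim that near $T$
\begin{equation}\label{eq:real}
T'(t^juv)=\beta(u)\,g^{-1}(hg^{-1})^j\,\gamma(v)\qquad(0\leq j\leq a).
\end{equation}
It suffices to check this for a general $T'=\sum_s\lambda_sp_s$. Put $\Xi=(\xi_l(p_s))$, $E=(\eta_m(p_s))$, $\Lambda=\operatorname{diag}(\lambda_s)$ and $\tau=\operatorname{diag}(t(p_s))$. Then $g=\Xi\Lambda E^\top$ and $h=\Xi\tau\Lambda E^\top$. The right side of \eqref{eq:real} becomes $\sum_s\lambda_su(p_s)t(p_s)^jv(p_s)$, as claimed.

Conversely, consider all tuples $(g,h,\beta,\gamma)$ with $g$ invertible. If $Y$ is a Veronese variety, require $g,h$ to be symmetric and $\gamma=\beta^\top$. These tuples form a smooth irreducible variety. Formula \eqref{eq:real} maps it to $\sigma_3$, because a general pair $(g,h)$ can be diagonalized simultaneously. We have constructed a section of this map near $T$, so $T$ is smooth by Lemma~\ref{lem:retract}.

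\medskip
Case III. $d=4$ and $T\in\Sigma_\one$.

Here $\one$ is not essential, so $n\leq k+1$. We have $T\in\sigma_3(X')$ for a subproduct $X'$ of type $\one$. Let $K_\be\subset(V^\be)^*$ be the annihilator of the image of $T_\be$. If $T_\be$ has rank three, then the products $K_\be K_\bff\subset V^*$ vanish on the tangent space of $\sigma_3$ at $T$, since they are combinations of differentials of $4\times4$ minors. It suffices to find as many independent products as the codimension of $\sigma_3$.

We use only flattenings with two slots on each side. By Lemma~\ref{lem:four}, those with overlapping supports have rank three. Disjoint supports will be used only for
\[
(\P^1)^4,\qquad\P^2\times(\P^1)^3,\qquad v_2(\P^2)\times\P^1\times\P^1 .
\]
For these varieties the support containing the first index is an essential vector. So the corresponding flattenings also have rank three, by Lemma~\ref{lem:four} and Remark~\ref{rem:swap}. Whenever such an $\be$ consists of slots of two factors $i\neq j$, the space $K_\be$ contains a nonzero bilinear form $\kappa_{ij}$ in the coordinates of $X'$.

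We need two observations, both consequences of unique factorization.
\begin{itemize}
\item[(O1)] For four factors, the products $\kappa_{12}\kappa_{34}$, $\kappa_{13}\kappa_{24}$, $\kappa_{14}\kappa_{23}$ span a space of dimension at least two. Otherwise $\kappa_{ij}=\ell_i\ell_j$ up to scalars, for linear forms $\ell_i$. Then $T$ is tangent to $X'$ at the common zero of the $\ell_i$, so $T\in\sigma_2$.
\item[(O2)] For three factors of $X'$, with spaces of linear forms $U_1,U_2,U_3$, the space $U_1\kappa_{23}+U_2\kappa_{13}+U_3\kappa_{12}$ has dimension at least four. This is clear if two summands meet trivially. Otherwise again $\kappa_{ij}=\ell_i\ell_j$, and the dimension is exactly four.
\end{itemize}

Let $n=k$. For $\ba=(2,2)$ and $\ba=(1,1,2)$ the codimension is one, and we take $\kappa_{12}^2$ and $\kappa_{13}\kappa_{23}$ respectively. For $\ba=(1,1,1,1)$ the codimension is two, and we apply (O1).

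Let $n=k+1$, and put the factor $\P^2$ first. Write $V_1^*=U\oplus\C z$, where $z$ vanishes on $X'$ and $U$ gives the coordinates of $X'$. Every form of multidegree $\be$ divisible by $z$ lies in $K_\be$. The codimension of $\sigma_3$ is $\dim V-3(n+1)$, which is zero for $\ba=(1,3)$. The other cases are as follows.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|l}
\ba&\text{codim}&\text{products}\\\hline
(4)&6&z^2S^2V_1^*\\
(3,1)&6+2&z^2V_1^*V_2^*;\quad zU\kappa_{12}\\
(2,2)&3+2+1&z^2S^2V_2^*;\quad zV_2^*\kappa_{12};\quad\kappa_{12}^2\\
(1,1,2)&2+1&zV_3^*\kappa_{23};\quad\kappa_{13}\kappa_{23}\\
(2,1,1)&4+4+1&z^2V_2^*V_3^*;\quad z(U\kappa_{23}+V_2^*\kappa_{13}+V_3^*\kappa_{12});\quad\kappa_{12}\kappa_{13}\\
(1,1,1,1)&4+2&z(V_2^*\kappa_{34}+V_3^*\kappa_{24}+V_4^*\kappa_{23});\quad\text{the products in (O1)}
\end{array}
\]
In each row, different groups have different degrees in $z$, so they are independent. By (O1) and (O2), their dimensions are at least the respective summands in the middle column. Hence $T$ is smooth.
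\end{proof}

Together with (F1), Propositions~\ref{prop:sing} and~\ref{prop:smooth} prove Theorem~\ref{main}.

\subsection{Consequences}

For three distinct points, \eqref{eq:LP} is the condition under which Lovitz and Petrov \cite{LoP}, generalizing Kruskal's theorem, prove uniqueness of the decomposition.

\begin{cor}\label{cor:LP}
Let $X$ be as in Theorem~\ref{main}, and assume that it does not appear in Remark~\ref{rem:small}.
\begin{enumerate}
\item A linear combination of three distinct points of $X$ with nonzero coefficients is a smooth point of $\sigma_3(X)$ if and only if the triple satisfies \eqref{eq:LP}.
\item We have $\Sing\sigma_3(X)=\sigma_2(X)$ if and only if no subsequence of $a_1,\dots,a_k$ has sum $2$ or $4$.
\end{enumerate}
\end{cor}
\begin{proof}
(1) One direction is Proposition~\ref{prop:curv}. If \eqref{eq:LP} fails, the proof of Proposition~\ref{prop:upper} shows that the tensor lies in $\sigma_2$ or in some $\Sigma_\bc$, and all admissible vectors are essential.

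(2) An admissible vector exists exactly when such a subsequence exists. By Lemma~\ref{lem:curves}(2), the corresponding $\Sigma_\bc$ is not contained in $\sigma_2$.
\end{proof}

\begin{cor}\label{cor:segre}
Let $X=\P^{b_1}\times\dots\times\P^{b_k}$ be a Segre product with $k\geq5$, and let $k'$ be the number of indices with $b_i\geq2$. The irreducible components of $\Sing\sigma_3(X)$ are the varieties $\Sigma_\bc$ for all admissible $\bc$. Their number is
\[
\binom k2+\binom k4+k'\binom{k-1}2 .
\]
\end{cor}
\begin{proof}
All admissible vectors are essential, and $\sigma_2\subset\Sigma_\bc$ for kind (A). It remains to show that a general $T\in\Sigma_\bc$ lies in $\Sigma_{\bc'}$ only if $\bc=\bc'$.

The flattening of $T$ with values in $V_i$ has rank $c_i+1$ for kinds (B) and (C). For kind (A) it has rank at least two for all $i$. As $k\geq5$, this settles the case where $\bc'$ is of kind (B) or (C).

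Let $\bc'=(1,1,0,\dots,0)$. Contracting the first or the second factor with a linear form maps $\Sigma_{\bc'}$ to tensors of border rank at most two. By Lemma~\ref{lem:curves}(2) for the other $k-1$ factors, we must have $c_1,c_2>0$. If $\bc$ is of kind (A), this means $\bc=\bc'$. Otherwise, if $c_1=c_2=1$, then $T_{\bc'}$ has rank three, whereas this flattening has rank at most two on $\Sigma_{\bc'}$. Finally, if $c_1$ or $c_2$ equals $2$, project onto the subproduct whose span contains $T$. Then $T$ is a general pencil of $3\times2$ matrices. It has no member of rank at most one, while every pencil in the image of $\Sigma_{\bc'}$ has such a member.
\end{proof}

For $r=2$ and $r=3$, the singular points outside $\sigma_{r-1}$ thus arise from $m\leq r$ points on a rational curve of degree $2m-2$. For $r=4$ the Hilbert scheme acquires singular points, namely the first order neighbourhoods of points in threefolds. For $r=5$ elliptic curves enter, as they give two decompositions of a general tensor of rank five on $(\P^1)^5$; see \cite{BC}. This leaves the following natural next case.

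\begin{question}\label{q}
Let $X$ be a Segre product. Is every singular point of $\sigma_4(X)$ outside $\sigma_3(X)$ accounted for by rational curves of degree $2$, $4$ or $6$, or by singular points of the Hilbert scheme of four points on the product of all factors but one?
\end{question}

\begin{thebibliography}{99}

\bibitem{BBS1} E.~Ballico, A.~Bernardi and P.~Santarsiero, \emph{Identifiability of rank-3 tensors}, arXiv:2001.10497.

\bibitem{BBS2} E.~Ballico, A.~Bernardi and P.~Santarsiero, \emph{Terracini locus for three points on a Segre variety}, arXiv:2012.00574.

\bibitem{BC} C.~Bocci and L.~Chiantini, \emph{On the identifiability of binary Segre products}, J. Algebraic Geom. 22 (2013).

\bibitem{BL} J.~Buczy\'nski and J.~M.~Landsberg, \emph{On the third secant variety}, J. Algebraic Combin. 40 (2014); arXiv:1111.7005.

\bibitem{CLPS} D.~Choi, J.~Lacini, J.~Park and J.~Sheridan, \emph{Singularities and syzygies of secant varieties of smooth projective varieties}, arXiv:2502.19703.

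\bibitem{FH} K.~Furukawa and K.~Han, \emph{On the singular loci of higher secant varieties of Veronese embeddings}, arXiv:2111.03254.

\bibitem{Han} K.~Han, \emph{On singularities of third secant varieties of Veronese embeddings}, Linear Algebra Appl. 544 (2018); arXiv:1411.5063.

\bibitem{HK} B.~L.~Ho and R.~E.~Kalman, \emph{Effective construction of linear state-variable models from input/output functions}, Regelungstechnik 14 (1966).

\bibitem{IK} A.~Iarrobino and V.~Kanev, \emph{Power sums, Gorenstein algebras, and determinantal loci}, Lecture Notes in Math. 1721, Springer, 1999.

\bibitem{JJ} J.~Jagie\l\l a and J.~Jelisiejew, \emph{Unrestrictions and concise secant varieties}, arXiv:2604.24879.

\bibitem{Kan} V.~Kanev, \emph{Chordal varieties of Veronese varieties and catalecticant matrices}, J. Math. Sci. 94 (1999).

\bibitem{KMZ} M.~A.~Khadam, M.~Micha\l ek and P.~Zwiernik, \emph{Secant varieties of toric varieties arising from simplicial complexes}, Linear Algebra Appl. 588 (2020).

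\bibitem{LaP} A.~Laface and E.~Postinghel, \emph{Secant varieties of Segre-Veronese embeddings of $(\P^1)^r$}, Math. Ann. 356 (2013).

\bibitem{LoP} B.~Lovitz and F.~Petrov, \emph{A generalization of Kruskal's theorem on tensor decomposition}, Forum Math. Sigma 11 (2023).

\bibitem{MOZ} M.~Micha\l ek, L.~Oeding and P.~Zwiernik, \emph{Secant cumulants and toric geometry}, Int. Math. Res. Not. (2015).

\bibitem{Qi} Y.~Qi, \emph{Equations for the third secant variety of the Segre product of $n$ projective spaces}, arXiv:1311.2566.

\bibitem{San} P.~Santarsiero, \emph{An algorithm for the non-identifiability of rank-3 tensors}, arXiv:2211.06384.

\bibitem{Sha} I.~R.~Shafarevich, \emph{Basic algebraic geometry 1}, third edition, Springer, 2013.

\bibitem{Str} V.~Strassen, \emph{Rank and optimal computation of generic tensors}, Linear Algebra Appl. 52/53 (1983).

\end{thebibliography}

\end{document}
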